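\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Expected persistence diagrams of Gaussian fields: smooth densities and their singularity at the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sublevel sets of a random function define a random persistence diagram, whose expectation governs the mean of every linear representation. The regularity of this measure is known for Brownian motion, through the Markov property. We treat Gaussian fields on compact manifolds of any dimension, in any homological degree. First, we prove that the expected diagram has a positive density whenever the field has full support. This density is of class $C^\infty$ for a large family of rough and of smooth fields, including Mat\'ern fields and the field with Gaussian covariance; for fractional Brownian fields it is $C^\infty$ off the coordinate axes. Second, we determine the singularity at the diagonal. For nondegenerate smooth fields on closed manifolds, the density at persistence $\ell$ is an explicit multiple of $\ell^{-1/3}$ to leading order. For $d$-dimensional fields of Hurst index $H$, the persistent Betti numbers between levels $a$ and $a+\ell$ behave like a universal multiple of $\ell^{1-d/H}$ times the local time at $a$. Smoothness yields kernel estimators of the density with nearly parametric rates.
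\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a continuous function on a compact manifold $M$, for instance a time series, an image or a map of the sky. As the level $t$ increases, $k$-dimensional holes appear and disappear in the set $\{f\le t\}$. The persistence diagram $D_k[f]$ records the levels of birth and death of these holes. After removing the finitely many holes that never die, we regard it as a sum of Dirac masses on
\[
\Delta\defeq\{z=(z_1,z_2)\in\R^2,\ z_1<z_2\}.
\]
Many statistics used in practice, such as persistence surfaces \cite{adams}, have the form $D_k[f](\chi)=\sum_{z\in D_k[f]}\chi(z)$. When $f$ is random, their means are integrals against one deterministic measure, the expected diagram $E[D_k[f]]$.

Chazal and Divol \cite{CD} proved that the expected diagram has a density in two situations: for filtrations built on finite random point clouds, and for the sublevel sets of Brownian motion on $[0,1]$. A theory of estimation has since been developed for such densities, in which their regularity enters as a hypothesis \cite{HBM,WKR}.

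For functional data the basic model is a Gaussian field, and there this hypothesis has remained largely unverified. Adler, Bobrowski, Borman, Subag and Weinberger \cite[Section 3]{ABBSW} simulated the diagrams of the field with covariance $\exp(-c|x-y|^2)$ on the square, and asked what can be said about the underlying distributions. The same question arises in cosmology \cite{Feld}. Exact formulas exist for certain alternating sums over $k$ \cite{ABBSW}, and the mean number of components per unit area is a $C^1$ function of the level for some smooth planar fields \cite{BMM}. Neither result sees which birth is paired with which death. This pairing is global. For smooth fields it enters the Kac--Rice formula as a discontinuous factor, and for rough fields that formula is not available at all.

More is known on an interval, where persistent Betti numbers count crossings of a band. Explicit formulas were found by Baryshnikov \cite{Bar} and Perez \cite{Perez} for Brownian motion, possibly with a drift or a time change. Short bars were counted by Perez for semimartingales and by Picard \cite{Picard} for fractional Brownian motion. Das, {\L}ochowski, Matsuda and Perkowski \cite{DLMP} extended L\'evy's downcrossing theorem to fractional Brownian motion with $H<1/2$. All these arguments use the order of the real line.

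\paragraph*{Contributions of the paper.}
We describe $E[D_k[f]]$ for Gaussian fields in every dimension and every degree. A density exists as soon as the law of $f$ has full support (Theorem \ref{thm:exist}), hence for every nonzero H\"older stationary field with a spectral density. Our main result, Theorem \ref{thm:smooth}, states that the density is infinitely differentiable under either of two conditions, one suited to fields of finite regularity and one to smooth fields. It requires no Markov property, no stationarity and no decay of correlations. To our knowledge, even the existence of a density was not known for fractional Brownian motion with $H\neq1/2$, and smoothness was not known for the field of \cite{ABBSW}. We then find how the expected diagram blows up at the diagonal. For smooth fields the exponent is $1/3$, whatever the dimension and the degree (Theorem \ref{thm:fold}). For rough fields we prove a multiparameter version of L\'evy's theorem (Theorem \ref{thm:rough}).

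The proofs of existence and smoothness never identify the pairing. Near a point $z$, the diagram depends only on the sublevel sets at levels close to $z_1$ or to $z_2$. The regions where $f$ is close to these two levels are disjoint. Adding to $f$ a smooth function which is constant on each of them therefore translates this part of the diagram rigidly, however irregular $f$ is. The Cameron--Martin formula then converts this motion into decay of a Fourier transform. For smooth fields such perturbations can be too costly. We use instead the maps $f\mapsto af+b$, which act transitively on $\Delta$.

Several tools come from elsewhere. Slicing a Gaussian measure along planes is the stratification method of \cite{DLS}. Perturbations that are constant near the maximizer were used to study suprema in \cite{FN,LN}. Balancing an approximation error against a Fourier estimate goes back to \cite{FP}; see also \cite{BC}. Close pairs of critical points were analysed in \cite{AD}. Our comparison of global and local counts is in the spirit of \cite{NS}, and uses exact sequences as in \cite{BPPPSS}.

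Section \ref{sec:prel} collects the background and Section \ref{sec:results} contains the statements. Existence and smoothness are proved in Sections \ref{sec:exist} and \ref{sec:smooth}, and the hypotheses are checked on the usual models in Section \ref{sec:examples}. Sections \ref{sec:fold} and \ref{sec:rough} concern the diagonal, and Section \ref{sec:kde} concerns estimation. Three technical proofs are given in the Appendix.

\section{Preliminaries}\label{sec:prel}
Throughout, $M\subset\R^{d'}$ is either a compact connected $C^\infty$ submanifold of dimension $d\ge1$, possibly with boundary, or the cube $[0,1]^d$. We fix a degree $0\le k\le d-1$ and use singular homology over a fixed field. We write $\|g\|$ for the supremum norm, $[g]_\alpha$ for the H\"older seminorm, and $\|g\|_\alpha=\|g\|+[g]_\alpha$. The plane containing $\Delta$ carries the maximum norm, with open balls $B(z,\eps)$. Constants $c,C>0$ may change from line to line.

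\subsection{Diagrams of continuous functions}
For $g\in C(M)$ and $r<s$, let $\beta_k^{r,s}(g)$ be the rank of $\Ho_k(\{g\le r\})\to\Ho_k(\{g\le s\})$. We use the following facts from \cite{CdSGO}. These ranks are finite, and $D_k[g]$ is a locally finite measure on $\Delta$. The multiplicity of $z$ is the alternating sum of $\beta_k^{r,s}(g)$ over the corners of any small enough square centered at $z$. Moreover
\begin{equation}\label{eq:quadrant}
D_k[g](\{z_1<r,\ z_2>s\})\le\beta_k^{r,s}(g)\le D_k[g](\{z_1\le r,\ z_2\ge s\})+\dim\Ho_k(M).
\end{equation}
The \emph{stability theorem} gives a partial matching between the bars of $g$ and of $g'$, infinite bars included, such that matched endpoints differ by at most $\|g-g'\|$ and unmatched bars have length at most $2\|g-g'\|$.

Let $N_\eps(g)$ be the number of bars of degree $k$ and length at least $\eps$. Comparing $g$ with a piecewise linear interpolation, as in \cite{CEHM}, gives
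\begin{equation}\label{eq:count}
\beta_k^{r,r+\eps}(g)\le N_\eps(g)\le C(1+[g]_\alpha/\eps)^{d/\alpha}.
\end{equation}
This bound holds in every degree, and also on any compact polyhedron of dimension at most $d$. If $\chi$ is Lipschitz and vanishes on $\{z_2-z_1\le\eps\}$, stability gives
\begin{equation}\label{eq:lip}
|D_k[g](\chi)-D_k[g'](\chi)|\le\Lip(\chi)\,(N_\eps(g)+N_\eps(g'))\,\|g-g'\|.
\end{equation}

The next lemma is the rigid motion described in the introduction. For $u\in\R^2$ and a pair of functions $h=(h_1,h_2)$, write $u\cdot h=u_1h_1+u_2h_2$.

\begin{lemma}\label{lem:translate}
Let $g\in C(M)$ and $0<20\eps\le z_2-z_1$. Let $h_1,h_2:M\to[0,1]$ be continuous, with $h_i=\one\{i=j\}$ on $\{|g-z_j|\le5\eps\}$ for $i,j\in\{1,2\}$. Then, for $|u|\le\eps$, the restriction of $D_k[g+u\cdot h]$ to $B(z+u,2\eps)$ is the translate by $u$ of the restriction of $D_k[g]$ to $B(z,2\eps)$.
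\end{lemma}
\begin{proof}
Let $|t-z_j|<2\eps$. Where $|g-z_j|\le5\eps$ we have $u\cdot h=u_j$. Elsewhere $|g-t|>3\eps\ge|u\cdot h-u_j|$. Hence $\{g+u\cdot h\le t+u_j\}=\{g\le t\}$. It follows that $\beta_k^{r+u_1,s+u_2}(g+u\cdot h)=\beta_k^{r,s}(g)$ for $(r,s)\in B(z,2\eps)$, and these ranks determine the multiplicities.
\end{proof}

\subsection{Background on Gaussian fields}
We refer to \cite{Bog}. In the whole paper, \emph{$f$ is a Gaussian field on $M$ with almost surely $\alpha$-H\"older paths, for some $\alpha\in(0,1]$}. Let $m$ be its mean and $f^\circ=f-m$. By Fernique's theorem, $\|f\|_\alpha$ and $\|f^\circ\|_\alpha$ have Gaussian tails. By \eqref{eq:count}, $N_\eps(f)$ has moments of all orders, and $E[D_k[f]]$ is a Radon measure on $\Delta$.

The Cameron--Martin space $\HH$ is a Hilbert space of functions, continuously embedded in $C^\alpha(M)$. There is an isometry $I$ from $\HH$ onto the closed linear span of the variables $f^\circ(x)$, characterized by $h(x)=E[I(h)f^\circ(x)]$. For $h\in\HH$, the Cameron--Martin formula reads
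\begin{equation}\label{eq:CM}
E[F(f^\circ)]=E\big[F(f^\circ+h)\exp(-I(h)-\tfrac12\|h\|_\HH^2)\big].
\end{equation}
The support of the law of $f^\circ$ is the closure of $\HH$ in $C(M)$. We say that $f$ has \emph{full support} if $\HH$ is dense.

Let $\mathcal E\subset\HH$ be a finite-dimensional subspace with orthonormal basis $(e_i)$. We call $\zeta=\sum_iI(e_i)e_i$ the \emph{projection} of $f^\circ$ on $\mathcal E$. It is a standard Gaussian vector of $\mathcal E$, it is independent of $f-\zeta$, and $\zeta(x)=E[f^\circ(x)\mid\zeta]$.

\section{The density of the expected diagram of a Gaussian field}\label{sec:results}

\begin{theorem}\label{thm:exist}
If $f$ has full support, then $E[D_k[f]]$ has a density $p_k$ with respect to the Lebesgue measure. This density is almost everywhere bounded below by a positive constant on each compact subset of $\Delta$.
\end{theorem}

Some hypothesis is needed. On the circle, the field $\zeta_1\cos2x+\zeta_2\sin2x$ has a single finite bar, which lies on the line $z_1+z_2=0$.

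Say that $g\in C(M)$ is \emph{rapidly approximable} if, for every $A>0$,
\[
\inf\{\|g-h\|,\ h\in\HH,\ \|h\|_\HH\le R\}=O(R^{-A})\qquad\text{as }R\to\infty.
\]
We consider two alternative assumptions.
\begin{enumerate}
\item[(G1)] \emph{Finite regularity:} $\HH$ contains $C^\infty(M)$.
\item[(G2)] \emph{Smoothness:} $f^\circ$ has $C^\infty$ paths, and the functions $1$ and $m$ are rapidly approximable.
\end{enumerate}

\begin{theorem}\label{thm:smooth}
Under (G1) or (G2), the measure $E[D_k[f]]$ has a density of class $C^\infty$ on $\Delta$.
\end{theorem}

Under (G1) the mean is an arbitrary H\"older function, so the theorem covers any such signal observed in noise.

Some classical fields are pinned at the value $0$ somewhere. This is the case for the fractional Brownian field $X$ of index $H\in(0,1)$, the centered Gaussian field on $[0,1]^d$ with $X(0)=0$ and $E[(X(x)-X(y))^2]=|x-y|^{2H}$.

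\begin{theorem}\label{thm:pinned}
Assume that $f$ vanishes on a closed set $M_0$, and that $\HH$ contains all smooth functions vanishing on $M_0$. Then $E[D_k[f]]$ has a $C^\infty$ density on $\Delta\cap\{z_1z_2\ne0\}$. For the fractional Brownian field, moreover, the set $\{z_1z_2=0\}$ has no mass, so that there is a density on all of $\Delta$.
\end{theorem}

The proof is in the Appendix. The case $d=1$, $H=1/2$ contains \cite[Theorem 6.1]{CD}.

We turn to the diagonal, beginning with smooth fields. For $x\in M$ and $v$ in the unit sphere $\mathbb S_x$ of $T_xM$, define, in normal coordinates at $x$,
\[
W\defeq\big(f(x),\nabla f(x),\nabla\partial_vf(x),-\partial_v^3f(x)\big).
\]
Let $\phi$ be the density of $W$, and let $\mathsf B$ be the restriction of the Hessian of $f$ at $x$ to $v^\perp$. Its index $\ind\mathsf B$ is its number of negative eigenvalues. For $d=1$, we set $\det\mathsf B=1$ and give $\mathbb S_x$ the counting measure.

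\begin{theorem}\label{thm:fold}
Assume that $M$ has no boundary and that $f$ has $C^\infty$ paths. Assume that for $x\neq y$, the $3$-jet of $f$ at $x$ and its $1$-jet at $y$ form a nondegenerate Gaussian vector. Then $E[D_k[f]]$ has a density $p_k$ such that, locally uniformly in $r\in\R$,
\[
\lim_{\ell\downarrow0}\ \ell^{1/3}p_k(r,r+\ell)=c_k(r),
\]
where $c_k$ is the positive continuous function
\[
c_k(r)=12^{-1/3}\int_M\int_{\mathbb S_x}\int_0^\infty J^{4/3}\,E\big[(\det\mathsf B)^2\one\{\ind\mathsf B=k\}\mid W=(r,0,0,J)\big]\,\phi(r,0,0,J)\dd J\dd v\dd x.
\]
\end{theorem}

Since the convergence is locally uniform, it also holds for the smooth version of the density when Theorem \ref{thm:smooth} applies.

For rough fields, let $S_H(\omega)=c|\omega|^{-d-2H}$, with $c$ chosen so that $\int|e^{i\omega\cdot x}-1|^2S_H(\omega)\dd\omega=|x|^{2H}$. A \emph{local time} of $f$ is a density of the image under $f$ of the Lebesgue measure on $M$.

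\begin{theorem}\label{thm:rough}
Let $M=[0,1]^d$ with $d\ge2$, and let $0<H<1$. Assume that $f=f_1+f_2$, where $f_1$ and $f_2$ are independent Gaussian fields, $f_1$ has Lipschitz paths, and $f_2$ is centered and stationary, with a spectral density satisfying $S(\omega)=S_H(\omega)(1+O(|\omega|^{-\gamma}))$ at infinity for some $\gamma>0$. Then $f$ has a continuous local time $L$, and
\[
\sup_{a\in\R}\big|\ell^{d/H-1}\beta_k^{a,a+\ell}(f)-\kappa L(a)\big|\xrightarrow[\ell\downarrow0]{}0\qquad\text{almost surely and in }L^1.
\]
The constant $\kappa\in(0,\infty)$ depends only on $d$, $k$, $H$ and the coefficient field.
\end{theorem}

By \eqref{eq:quadrant}, the integral of $p_k$ over $\{z_1\le a,\ z_2\ge a+\ell\}$ is then $(\kappa E[L(a)]+o(1))\ell^{1-d/H}$. The conclusion of the theorem is unchanged if a random constant is added to $f$. It therefore holds for $X$: take for $f_1$ the part of $X$ with frequencies $|\omega|\le1$, take $S=S_H\one\{|\omega|>1\}$, and note that $f-f(0)$ has the law of $X$.

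\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We first parametrize the points of the diagram locally. Let $g_0\in C(M)$ and let $z$ be a point of $D_k[g_0]$, of multiplicity $n$. Choose $\eps>0$ such that $20\eps\le z_2-z_1$ and such that $B(z,10\eps)$ contains no other point of $D_k[g_0]$. Let $O=\{g\in C(M),\ \|g-g_0\|<\eps\}$.

By stability, for $g\in O$ the diagram $D_k[g]$ has exactly $n$ points in $B(z,9\eps)$, and they lie in $B(z,\eps)$. Sort their first coordinates as $r_1(g)\le\dots\le r_n(g)$ and, separately, their second coordinates as $s_1(g)\le\dots\le s_n(g)$. For $g,g'\in O$, the stability matching pairs the two groups of $n$ points, so these functions are $1$-Lipschitz on $O$. Each of the $n$ points equals $\Phi(g)$ for one of the $n^2$ maps $\Phi=(r_i,s_j)$. Fix such a map.

\begin{lemma}\label{lem:plane}
There are linearly independent $e_1,e_2\in\HH$ such that, for every $w\in C(M)$, the map $\Phi_w(u)\defeq\Phi(w+u\cdot e)$ differs from the identity by a $\frac12$-Lipschitz map on the convex open set $\{u\in\R^2,\ w+u\cdot e\in O\}$.
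\end{lemma}
\begin{proof}
Take continuous $h_i:M\to[0,1]$ with $h_i=\one\{i=j\}$ on $\{|g_0-z_j|\le6\eps\}$. Take $e_i\in\HH$ with $\|e_i-h_i\|\le1/4$. For $g\in O$ and $u$ small, Lemma \ref{lem:translate} gives $\Phi(g+u\cdot h)=\Phi(g)+u$. Therefore
\[
|\Phi(g+u\cdot e)-\Phi(g)-u|\le\|u\cdot(e-h)\|\le|u|/2.
\]
Thus $\Phi_w-\mathrm{id}$ has pointwise Lipschitz constant at most $1/2$ everywhere on a convex set, and is $\frac12$-Lipschitz. In particular $\Phi_{g_0}$ is injective near $0$, so $e_1$ and $e_2$ are independent.
\end{proof}

Projecting on the span of $e_1,e_2$, write $f=w+\zeta\cdot e$, where $\zeta$ is a nondegenerate Gaussian vector of $\R^2$ independent of $w$. Let $\mathcal A\subset\Delta$ be a Borel null set. As $\Phi_w$ is bi-Lipschitz, $\Phi_w^{-1}(\mathcal A)$ is null for every $w$. Hence $P(f\in O,\ \Phi(f)\in\mathcal A)=0$.

The open sets $O\times B(z,\eps)$ constructed in this way cover $\{(g,z'),\ z'\in D_k[g]\}$. Since $C(M)\times\Delta$ is a separable metric space, countably many of them suffice. So $D_k[f](\mathcal A)=0$ almost surely, and $E[D_k[f]]$ has a density.

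For the lower bound, fix any $z\in\Delta$. Let $\Sigma$ be a round $k$-sphere in a coordinate ball, and let
\begin{equation}\label{eq:model}
g_0=\min\big(z_2,\ z_1+\lambda\dist(\cdot,\Sigma)\big)
\end{equation}
with $\lambda$ large, extended by $z_2$ outside the ball. Its sublevel sets are empty below $z_1$, deformation retract onto $\Sigma$ between $z_1$ and $z_2$, and equal $M$ from $z_2$ on. Thus $D_k[g_0]=\delta_z$, and the above applies with $n=1$.

By full support, for $R$ large there is a positive probability that $\|w+u_0\cdot e-g_0\|<\eps/20$ for some $|u_0|\le R$. For such $w$, the map $\Phi_w$ is defined on $\{|u-u_0|\le\eps/3\}$. By the contraction principle, the image of this square contains $B(\Phi_w(u_0),\eps/6)$, hence $B(z,\eps/10)$. The map $\Phi_w$ is $\frac32$-Lipschitz, and the density of $\zeta$ is bounded below on $\{|u|\le R+\eps\}$. So $E[D_k[f]]$ dominates a positive multiple of the Lebesgue measure on $B(z,\eps/10)$. \qed

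\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Fix $z\in\Delta$, a number $\eps\in(0,1]$ with $20\eps\le z_2-z_1$, and $\chi\in C_c^\infty(B(z,\eps))$. For $\xi\in\R^2$, set
\[
F_\xi(g)\defeq\sum_{z'\in D_k[g]}\chi(z')e^{i\xi\cdot z'}.
\]
Then $E[F_\xi(f)]$ is the Fourier transform of the finite measure $\chi E[D_k[f]]$. It suffices to prove that, for every integer $A\ge1$,
\begin{equation}\label{eq:goal}
E[F_\xi(f)]=O(|\xi|^{-A/2})\qquad\text{as }|\xi|\to\infty.
\end{equation}
Constants may depend on $A$, $z$, $\eps$ and $\chi$, but not on $\xi$. Fix a smooth probability density $\vartheta$ with compact support in $B(0,1)$. Integration by parts gives
\begin{equation}\label{eq:phase}
\Big|\int\vartheta(v)a(v)e^{i\lambda\cdot v}\dd v\Big|\le C|\lambda|^{-A}\|a\|_{C^A(B(0,1))}.
\end{equation}

\subsection{Under assumption (G1)}
The perturbation in Lemma \ref{lem:translate} depends on the function, whereas \eqref{eq:CM} requires a deterministic shift. We therefore condition on most of the field. Let $\delta=|\xi|^{-1/2}$. The field $f$ has the law of $y\defeq g+\delta f^\circ$, where $g=m+\sqrt{1-\delta^2}\,f'$ and $f'$ is an independent copy of $f^\circ$. The moments of $\|g\|_\alpha$ are bounded uniformly in $\delta$. Until the last step, $g$ is fixed and expectations are over $f^\circ$.

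Extend $g$ to an $\alpha$-H\"older function on $\R^{d'}$ with the same norm, and mollify it at scale $(\eps/(1+[g]_\alpha))^{1/\alpha}$. This gives a smooth function $\tilde g$ with $\|\tilde g-g\|\le\eps$, each of whose derivatives is bounded by a polynomial in $\|g\|_\alpha$. Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $[-7,7]$ and to $0$ outside $(-8,8)$. Set
\begin{equation}\label{eq:h}
h_i=\psi\big((\tilde g-z_i)/\eps\big),\qquad i=1,2.
\end{equation}
By the closed graph theorem, the inclusion $C^\infty(M)\subset\HH$ is continuous, so the norm of $\HH$ is dominated by some $C^j$ norm. Consequently
\[
R\defeq1+\|h_1\|_\HH+\|h_2\|_\HH\le C(1+\|g\|_\alpha)^C.
\]
Let $\tau=\eps\delta/R$. For $|v|\le1$, formula \eqref{eq:CM} with the shift $\eps\,v\cdot h/R$ gives
\begin{equation}\label{eq:shift}
E[F_\xi(y)]=E[F_\xi(y+\tau v\cdot h)\Lambda(v)],\qquad\Lambda(v)=\exp\Big(-\frac{\eps I(v\cdot h)}{R}-\frac{\eps^2\|v\cdot h\|_\HH^2}{2R^2}\Big).
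\end{equation}
The variables $I(h_i)/R$ are centered Gaussian with variance at most $1$. So every moment of $\|\Lambda\|_{C^A(B(0,1))}$ is bounded, uniformly in $g$ and $\xi$.

Let $\Omega=\{\delta\|f^\circ\|\le\eps\}$. On $\Omega$ we have $\|y-\tilde g\|\le2\eps$, so Lemma \ref{lem:translate} applies to $y$ and $h$. It gives
\[
F_\xi(y+\tau v\cdot h)=e^{i\tau\xi\cdot v}\sum_{z'\in D_k[y]\cap B(z,2\eps)}\chi(z'+\tau v)e^{i\xi\cdot z'}.
\]
This sum has at most $N_\eps(y)$ terms. Outside $\Omega$, we use the bound $|F_\xi(y+\tau v\cdot h)|\le CN_\eps(y)$. It follows from stability, because $\|\tau v\cdot h\|\le2\eps$ and $\chi$ only sees bars longer than $18\eps$.

Integrate \eqref{eq:shift} against $\vartheta(v)\dd v$. On $\Omega$, apply \eqref{eq:phase} to each term, with $\lambda=\tau\xi$ and $a(v)=\chi(z'+\tau v)\Lambda(v)$. With \eqref{eq:count} and H\"older's inequality, we get
\[
|E[F_\xi(y)]|\le C(1+\|g\|_\alpha)^{d/\alpha}\Big(R^A(\delta|\xi|)^{-A}+P(\|f^\circ\|>\eps/\delta)^{1/2}\Big).
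\]
Here $\delta|\xi|=|\xi|^{1/2}$, and the probability is at most $Ce^{-c|\xi|}$. Averaging over $g$ proves \eqref{eq:goal}.

\subsection{Under assumption (G2)}
Let $R=|\xi|^{1/4}$ and $\tau=R^{-2}$. Fix an integer $j\ge4+2A+d/\alpha$. Choose $e,m'\in\HH$ of norm at most $R$, with $\|e-1\|+\|m'-m\|\le CR^{-j}$.

\begin{lemma}\label{lem:finite}
There is a subspace $\mathcal E\subset\HH$ of dimension $n\le CR$, containing $e$ and $m'$, such that the projection $\zeta$ of $f^\circ$ on $\mathcal E$ satisfies $\|f^\circ-\zeta\|=O(R^{-j})$ in $L^p$ for every finite $p$.
\end{lemma}
\begin{proof}
Using a finite atlas, cut $M$ into at most $CR$ pieces of diameter at most $R^{-1/d}$. On each piece replace $f^\circ$ by a Taylor polynomial of order $jd$. The resulting function $\Pi$ satisfies $\|f^\circ-\Pi\|\le Y\defeq CR^{-j}\|f^\circ\|_{C^{jd+1}}$. The Taylor coefficients are limits of linear combinations of values of $f^\circ$, so each has the form $I(h)$. Let $\mathcal E$ be spanned by these $h$, by $e$ and by $m'$. Then $\Pi$ is a function of $\zeta$, and
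\[
f^\circ(x)-\zeta(x)=(f^\circ-\Pi)(x)-E[(f^\circ-\Pi)(x)\mid\zeta].
\]
So $\|f^\circ-\zeta\|\le Y+E[Y\mid\zeta]$, and Fernique's theorem concludes.
\end{proof}

Let $y=m'+\zeta$ and $b_v=v_1y+v_2e$, for $|v|\le1$. The affine change of variables $y\mapsto y+\tau b_v$ in $\mathcal E$ gives
\begin{equation}\label{eq:dilate}
E[F_\xi(y)]=E[F_\xi(y+\tau b_v)\Lambda(v)],\qquad
\Lambda(v)=(1+\tau v_1)^n\exp\big(-\tau\langle\zeta,b_v\rangle_\HH-\tfrac12\tau^2\|b_v\|_\HH^2\big).
\end{equation}
On $B(0,1)$, the function $\log\Lambda$ and its derivatives up to order $A$ are bounded by $C(1+\|\zeta\|_\HH^2/R^2)$. The variable $\|\zeta\|^2_\HH$ is chi-squared with $n\le CR$ degrees of freedom. So each moment of $\|\Lambda\|_{C^A(B(0,1))}$ stays bounded as $|\xi|\to\infty$.

In \eqref{eq:dilate}, replace $y$ by $f$ on the left, and $y+\tau b_v$ by $(1+\tau v_1)f+\tau v_2$ on the right. In every $L^p$, these changes are $O(R^{-j})$ in supremum norm, and all H\"older norms involved are $O(R)$. By \eqref{eq:count} and \eqref{eq:lip}, the error is $O(|\xi|R^{d/\alpha-j})=O(|\xi|^{-A/2})$. An increasing affine map of the values of a function acts in the same way on both coordinates of its diagram. Hence, up to this error and for large $\xi$, the quantity $E[F_\xi(f)]$ equals
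\[
E\Big[\sum_{z'\in D_k[f]\cap B(z,2\eps)}e^{i\xi\cdot z'}\int\vartheta(v)\,\chi\big((1+\tau v_1)z'+\tau(v_2,v_2)\big)\,\Lambda(v)\,e^{i\lambda(z')\cdot v}\dd v\Big],
\]
where $\lambda(z')=\tau(\xi_1z_1'+\xi_2z_2',\ \xi_1+\xi_2)$. The points $z'$ are bounded and satisfy $z_2'-z_1'\ge16\eps$. Therefore $|\lambda(z')|\ge c\tau|\xi|=c|\xi|^{1/2}$, and \eqref{eq:phase} gives \eqref{eq:goal}. \qed

\section{Examples}\label{sec:examples}

\subsection{Stationary fields}
\begin{proposition}
Let $f^\circ$ be the restriction to $M$ of a stationary field on $\R^{d'}$ with spectral density $S$.
\begin{enumerate}
\item[(i)] If $\int S>0$, then $f$ has full support.
\item[(ii)] If $S(\omega)\ge c(1+|\omega|)^{-b}$ for some $b$, then (G1) holds.
\item[(iii)] If $m$ is constant, $S$ has moments of all orders, and $S(\omega)\ge c|\omega|^b$ near $0$ for some $b\ge0$, then (G2) holds.
\end{enumerate}
\end{proposition}
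\begin{proof}
A signed measure $\nu$ on $M$ which annihilates $\HH$ satisfies $\int|\hat\nu|^2S=0$. As $\hat\nu$ is analytic, $\nu=0$. This proves (i).

A real function $h(x)=\int e^{i\omega\cdot x}\hat h(\omega)\dd\omega$ satisfies $\|h\|_\HH^2\le\int|\hat h|^2/S$. Applying this to compactly supported smooth extensions proves (ii).

For (iii), fix $j$. Choose $\hat h$ smooth, radial and supported in $\{1\le|\omega|\le2\}$, with integral $1$ and vanishing moments of orders $1,\dots,j$. On $M$, for large $T$, we have $\|h(\cdot/T)-1\|\le CT^{-j}$ and $\|h(\cdot/T)\|_\HH^2\le CT^{d'+b}$. The last exponent does not depend on $j$, so $1$ is rapidly approximable.
\end{proof}

Point (ii) covers all Mat\'ern fields, among them the field with exponential covariance. Point (iii) covers the field of \cite{ABBSW}, and the smoothed power laws $S(\omega)=|\omega|^be^{-|\omega|^2}$ with $b>-d'$.

\subsection{Isotropic fields on spheres}
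Let $f$ be centered with angular power spectrum $(C_l)_{l\ge0}$. Then $\|h\|_\HH^2=\sum_l\|h_l\|_{L^2}^2/C_l$, where $h_l$ is the component of $h$ of degree $l$. Thus (G1) holds if $C_l\ge c(1+l)^{-b}$, and (G2) holds if $C_0>0$ and $C_l$ decays faster than any power. In the latter case, if all the $C_l$ are positive, then $\HH$ is dense in $C^\infty(M)$ and Theorem \ref{thm:fold} applies as well.

\subsection{Pinned fields}
A compactly supported smooth function with $h(0)=0$ can be written $\int(e^{i\omega\cdot x}-1)\hat h(\omega)\dd\omega$, and $\int|\hat h|^2/S_H<\infty$. So $X$ satisfies the hypothesis of Theorem \ref{thm:pinned} with $M_0=\{0\}$. So does the Brownian sheet, with $M_0=\{x_1\cdots x_d=0\}$, since its Cameron--Martin norm is $\|\partial_1\cdots\partial_dh\|_{L^2}$.

\section{Short bars of a smooth field}\label{sec:fold}

We prove Theorem \ref{thm:fold}. We use Bulinskaya's lemma: a smooth Gaussian map with nondegenerate values almost surely misses a given point if its target has larger dimension than its source. By this lemma and \cite[Proposition 6.5]{AW}, $f$ is almost surely a Morse function with distinct critical values. Each point of $D_k[f]$ is then $(f(x),f(y))$ for exactly one pair of critical points.

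Apply the weighted Kac--Rice formula \cite[Theorem 6.4]{AW} to the zeros of $(\nabla f(x),\nabla f(y))$, $x\neq y$. This formula is an identity between measures in the variables $(x,y,f)$, so it extends from continuous to nonnegative measurable weights. Conditioning also on the two values, we obtain the density
\begin{equation}\label{eq:KR}
p_k(r,s)=\iint E_{x,y}^{r,s}\big[|\det\nabla^2f(x)\det\nabla^2f(y)|\,\one\{(r,s)\in D_k[f]\}\big]\,\phi_{x,y}(r,s,0,0)\dd x\dd y.
\end{equation}
Here $\phi_{x,y}$ is the density of $(f(x),f(y),\nabla f(x),\nabla f(y))$, and $E_{x,y}^{r,s}$ conditions this vector to equal $(r,s,0,0)$.

Let $s=r+\ell$, with $(r,\ell)\to(r_0,0)$. We show that $\ell^{1/3}p_k(r,s)\to c_k(r_0)$, which implies both local uniformity and the continuity of $c_k$. Fix $t_0$ smaller than the injectivity radius. By compactness, pairs at distance at least $t_0$ contribute $O(1)$ to \eqref{eq:KR}.

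\subsection*{Close pairs}
The integrand of \eqref{eq:KR}, together with $\dd y$, does not depend on the coordinates used at $y$. We use normal coordinates centered at $x$, and write $y=tv$ with $v\in\mathbb S_x$. For $0\le t\le t_0$, set
\[
W_t=\Big(f(0),\ \nabla f(0),\ \int_0^1\nabla\partial_vf(\theta tv)\dd\theta,\ -6\int_0^1\theta(1-\theta)\partial_v^3f(\theta tv)\dd\theta\Big).
\]
Then $W_0=W$. For $t>0$, the last two entries are
\[
\frac{\nabla f(tv)-\nabla f(0)}{t}\qquad\text{and}\qquad\frac{12}{t^3}\Big(f(tv)-f(0)-\frac t2\big(\partial_vf(0)+\partial_vf(tv)\big)\Big).
\]
So the conditioning in \eqref{eq:KR} is $W_t=(r,0,0,J)$ with $J=12\ell/t^3$. If $\phi_t$ is the density of $W_t$, then $\phi_{x,y}(r,s,0,0)=12t^{-d-3}\phi_t(r,0,0,J)$. We realize the conditioned field as
\[
f_t=f+\Cov(f,W_t)\Var(W_t)^{-1}\big((r,0,0,J)-W_t\big).
\]
Use polar coordinates for $y$, then change the variable $t$ into $J$. The contribution of close pairs becomes
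\begin{equation}\label{eq:close}
4(12\ell)^{-1/3}\int_M\int_{\mathbb S_x}\int_{12\ell/t_0^3}^\infty J^{-2/3}\,E[\Psi_t]\,\phi_t(r,0,0,J)\dd J\dd v\dd x,
\end{equation}
where $t=(12\ell/J)^{1/3}$ and
\[
\Psi_t=t^{-2}|\det\nabla^2f_t(0)\det\nabla^2f_t(tv)|\,\one\{(r,s)\in D_k[f_t]\}.
\]

The vector $W_t$ is nondegenerate for every $(x,v,t)$, including $t=0$, and hence uniformly so by compactness. It follows that $\phi_t(r,0,0,J)\le Ce^{-cJ^2}$ and $\|f_t\|_{C^3}\le C(1+J+\|f\|_{C^3})$. Since $\nabla f_t$ vanishes at $0$ and at $tv$, both Hessians send $v$ to a vector of norm at most $Ct\|f_t\|_{C^3}$. Therefore $\Psi_t\le C\|f_t\|_{C^3}^{2d}$, and dominated convergence applies to \eqref{eq:close}. It remains to find the limit of $\Psi_t$ for fixed $x$, $v$ and $J>0$.

\subsection*{The limit}
Almost surely, $f_t$ converges in $C^4$ to a field $f_0$ distributed as $f$ given $W=(r_0,0,0,J)$. The matrix $\mathsf B$ of $f_0$ has a nondegenerate Gaussian law. It is therefore almost surely invertible, and has index $k$ with positive probability.

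In the splitting $\R v\oplus v^\perp$, Taylor's formula gives the Hessians of $f_t$ at $0$ and at $tv$ as
\[
\begin{pmatrix}\pm tJ/2+o(t)&O(t)\\O(t)&\mathsf B+o(1)\end{pmatrix},
\]
with the sign $+$ at $0$. Their determinants are $\pm\frac12tJ\det\mathsf B+o(t)$, and for small $t$ the critical point $x$ has index $\ind\mathsf B$.

\begin{lemma}
Almost surely, for small $t$, the critical points $x$ and $y$ of $f_t$ are paired, and $(r,s)\in D_k[f_t]$ if and only if $\ind\mathsf B=k$.
\end{lemma}
\begin{proof}
Let $g$ be $C^4$-close to $f_0$. As $\mathsf B$ is invertible, the equation $\nabla_{v^\perp}g=0$ defines a curve in a fixed small neighborhood $U$ of $x$, parametrized by the coordinate along $v$. The critical points of $g$ in $U$ are those of its restriction $\bar g$ to this curve. For $g=f_0$, the curve is tangent to $v$, because $\nabla\partial_vf_0(0)=0$. So $\bar f_0'(0)=\bar f_0''(0)=0$ and $\bar f_0'''(0)=-J$. We may thus assume that $\bar g'''<0$ throughout. Then $g$ has at most two critical points in $U$, and $\bar f_0'\le0$.

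Let $g_\delta=f_0-\delta\lambda$, where $\delta>0$ and $\lambda$ is a smooth function equal on $U$ to the coordinate along $v$. Then $\bar g_\delta'=\bar f_0'-\delta<0$, so $g_\delta$ has no critical point in $U$.

By the hypothesis on jets and Bulinskaya's lemma, $x$ is almost surely the only critical point of $f_0$ with value $r_0$. So $|f_0-r_0|+|\nabla f_0|\ge2\eta$ outside $U$, for some $\eta>0$. Let $\mathcal I=(r_0-\eta,r_0+\eta)$. For small $t$ and $\delta$, the function $g_\delta$ has no critical value in $\mathcal I$, the only critical points of $f_t$ with value in $\mathcal I$ are $x$ and $y$, and $\|f_t-g_\delta\|+|r-r_0|<\eta/10$.

By Morse theory, $r=f_t(x)$ is an endpoint of exactly one bar of $f_t$, over all degrees. No bar of $g_\delta$ has an endpoint in $\mathcal I$. So this bar is unmatched in the stability theorem, and has length less than $\eta/5$. Its other endpoint lies in $\mathcal I$, and must be $s$. Since $r<s$, the bar is born at $x$, and its degree is the index of $x$.
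\end{proof}

Thus $\Psi_t\to\frac14J^2(\det\mathsf B)^2\one\{\ind\mathsf B=k\}$ almost surely. Inserting this in \eqref{eq:close} gives the formula for $c_k$ and its positivity. \qed

\section{Short bars of a rough field}\label{sec:rough}

We prove Theorem \ref{thm:rough}. Let $q=d/H-1$. Since $H<1$, we can fix $0<\alpha'<\alpha<H$ such that $q'\defeq(d-1)/\alpha'<q$. The proof combines a law of large numbers for local functionals with a gluing inequality. Both are proved in the Appendix.

Call $G:C^\alpha([0,1]^d)\to[0,\infty)$ \emph{admissible} if, for some $C,\nu>0$, we have $G(g)=0$ whenever $\min|g|\ge C$, and
\[
|G(g)-G(g')|\le C(1+[g]_\alpha+[g']_\alpha)^C\|g-g'\|^\nu.
\]
Let $\Gamma_n=\{0,\frac1n,\dots,\frac{n-1}n\}^d$, and define
\[
T_n^G(a)\defeq n^{H-d}\sum_{x\in\Gamma_n}G\big(n^H(f(x+\cdot/n)-a)\big),\qquad\overline G\defeq\int_\R E[G(X+t)]\dd t.
\]

\begin{proposition}\label{prop:lln}
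The field $f$ has a continuous local time $L$, with $E\|L\|<\infty$. For every admissible $G$, the number $\overline G$ is finite, and $\|T_n^G-\overline GL\|\to0$ almost surely and in $L^1$.
\end{proposition}

\begin{lemma}\label{lem:glue}
Let $g\in C^{\alpha'}([0,n]^d)$, $0<\eta\le1$ and $s-r>2\eta$. Call a unit lattice cube $Q$ \emph{active} if $g(Q)$ meets $[r-1,s+1]$, and let $\mathcal R=\eta^{-q'}\big(1+\sum_Q(1+[g|_Q]_{\alpha'})^{q'}\big)$. Then
\[
\sum_Q\beta_k^{r-\eta,s+\eta}(g|_Q)-C\mathcal R\le\beta_k^{r,s}(g)\le\sum_Q\beta_k^{r+\eta,s-\eta}(g|_Q)+C\mathcal R,
\]
where all sums run over active cubes and $C$ depends only on $d$ and $\alpha'$.
\end{lemma}

Fix $0<\tau\le1$ and $0<\eta\le\tau/10$. Given $\ell$, let $n=\lceil(\tau/\ell)^{1/H}\rceil$ and $\tau_\ell=n^H\ell$. Then $\tau_\ell\to\tau$, and $\tau\le\tau_\ell\le\tau+\eta$ for small $\ell$. The function $g=n^H(f(\cdot/n)-a)$ on $[0,n]^d$ satisfies
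\[
\ell^q\beta_k^{a,a+\ell}(f)=\tau_\ell^q\,n^{H-d}\beta_k^{0,\tau_\ell}(g).
\]
We apply Lemma \ref{lem:glue} with $(r,s)=(0,\tau_\ell)$, and bound its terms by admissible functionals.

Choose Lipschitz functions with $\one\{z_1\le r,z_2\ge s\}\le\chi_{r,s}\le\one\{z_1<r+\eta,z_2>s-\eta\}$. For $h$ defined on the unit cube, set
\[
G_+(h)=D_k[h](\chi_{\eta,\tau-\eta}),\quad G_-(h)=D_k[h](\chi_{-3\eta,\tau+3\eta}),\quad G_0(h)=(1+[h]_{\alpha'})^{q'}(4-\min|h|)_+.
\]
The first two are admissible by \eqref{eq:count} and \eqref{eq:lip}, and vanish on inactive cubes, because finite bars lie within the range of $h$. The third is admissible by the inequality $[h]_{\alpha'}\le2\|h\|^{1-\alpha'/\alpha}[h]_\alpha^{\alpha'/\alpha}$. Lemma \ref{lem:glue} and \eqref{eq:quadrant} give
\[
T_n^{G_-}(a)-C\eta^{-q'}\big(n^{H-d}+T_n^{G_0}(a)\big)\le n^{H-d}\beta_k^{0,\tau_\ell}(g)\le T_n^{G_+}(a)+C\eta^{-q'}\big(n^{H-d}+T_n^{G_0}(a)\big).
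\]
Let $\psi(\tau)=E\sum_{z\in D_k[X]}(z_2-z_1-\tau)_+$, which is finite by \eqref{eq:count}. Integrating over the shift $t$ shows that $\overline G_+\le\psi(\tau-6\eta)$ and $\overline G_-\ge\psi(\tau+6\eta)$. By Proposition \ref{prop:lln},
\begin{equation}\label{eq:sandwich}
\kappa_-L(a)-o(1)\le\ell^q\beta_k^{a,a+\ell}(f)\le\kappa_+L(a)+o(1),\qquad\kappa_\pm=\tau^q\big(\psi(\tau\mp6\eta)\pm C\eta^{-q'}\big).
\end{equation}
The errors tend to $0$ uniformly in $a$, almost surely and in $L^1$. The constant $C$ does not depend on $(\tau,\eta)$.

As $L$ is not identically zero, \eqref{eq:sandwich} forces every value of $\kappa_-$ to be at most every value of $\kappa_+$, over all choices of parameters. Take $\eta=\tau^b$ with $1<b<q/q'$, so that $\eta/\tau\to0$ and $\tau^q\eta^{-q'}\to0$ as $\tau\to0$. It follows that $\limsup\tau^q\psi(\tau)$ is finite and at most $\liminf\tau^q\psi(\tau)$. Hence
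\[
\kappa\defeq\lim_{\tau\to0}\tau^q\psi(\tau)
\]
exists, both $\kappa_\pm$ tend to $\kappa$, and \eqref{eq:sandwich} gives the claimed convergence.

To see that $\kappa>0$, take $\tau=1$. Let $g_0$ be the function \eqref{eq:model} on the unit cube with $z=(-2,3)$, equal to $3$ on the boundary. Let $G(h)=(1-\|h-g_0\|)_+$. This functional is admissible, and $\overline G>0$ because $g_0-3$ is in the support of $X$. If $G(g|_Q)>0$, then
\[
\Sigma\subset\{g|_Q\le0\}\subset\{g|_Q\le\tau_\ell\}\subset\{g_0<3\}.
\]
The last set retracts onto $\Sigma$ and avoids $\partial Q$. Each such cube thus contributes a direct summand of rank at least $1$ to the map defining $\beta_k^{0,\tau_\ell}(g)$. So $n^{H-d}\beta_k^{0,\tau_\ell}(g)\ge T_n^G(a)$, and $\kappa\ge\overline G>0$. \qed

\section{Kernel estimation of the density}\label{sec:kde}

It was observed in \cite{CD} that an averaged persistence surface is a kernel estimator of the weighted density. Theorem \ref{thm:smooth} supplies the regularity needed to obtain rates. Let $f^{(1)},\dots,f^{(N)}$ be independent copies of $f$. Given a weight $w\in C_c^\infty(\Delta)$, a kernel $K$ and a bandwidth $b$, let $K_b=b^{-2}K(\cdot/b)$ and
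\[
\overline\rho_N\defeq\frac1N\sum_{i=1}^N\ \sum_{z\in D_k[f^{(i)}]}w(z)K_b(\cdot-z).
\]

\begin{corollary}
Assume (G1) or (G2). For the standard Gaussian kernel and $b=N^{-1/6}$, we have $E\|\overline\rho_N-wp_k\|_{L^2}^2=O(N^{-2/3})$. If $K$ is a Schwartz function whose Fourier transform equals $1$ near the origin, then for every $\eta\in(0,1)$ the choice $b=N^{-\eta/2}$ gives $E\|\overline\rho_N-wp_k\|_{L^2}^2=O(N^{-1+\eta})$.
\end{corollary}
\begin{proof}
The integrated variance is at most $N^{-1}b^{-2}\|K\|_{L^2}^2E[D_k[f](|w|)^2]$, and this expectation is finite by \eqref{eq:count}. The bias is $K_b*(wp_k)-wp_k$, where $wp_k\in C_c^\infty(\R^2)$. By Plancherel's formula, its $L^2$ norm is $O(b^2)$ in the first case, and $O(b^A)$ for every $A$ in the second.
\end{proof}

\section{Conclusion and further works}
For the usual Gaussian models, the expected diagram is a smooth function away from the diagonal, even when the paths are nowhere differentiable. The regularity of the paths shows in the rate of blow-up at the diagonal. Several questions are left open. Theorem \ref{thm:rough} describes integrals of $p_k$ over quadrants; we have not proved the pointwise equivalent of order $\ell^{-1-d/H}$ that it suggests. We do not know when $p_k$ is real analytic. Finally, our bounds on derivatives deteriorate as the domain grows, so they say nothing about the diagram per unit volume of a field on $\R^d$, where percolation thresholds may create singularities.

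\appendix

\section{Proof of Theorem \ref{thm:pinned}}

Let $z_1z_2\neq0$, and repeat the proof under (G1) with $9\eps\le\min(|z_1|,|z_2|)$. On $M_0$ we have $g=0$ and $|\tilde g|\le\eps$, so the functions \eqref{eq:h} vanish on $M_0$. The closed graph theorem applies to the Fr\'echet space of smooth functions vanishing on $M_0$. The rest of the proof is unchanged, and gives the first assertion.

Now let $f=X$, and write $M_\rho=M\cap\{|x|\le\rho\}$. The sequence of fields $2^{jH}X(2^{-j}\cdot)$ is stationary and Gaussian, and its covariances tend to $0$. It is therefore ergodic. Each of the events $\{\pm X>0\text{ on }|x|=1/2\}$ has positive probability. So $X$ almost surely has the following property: it is positive on arbitrarily small spheres around $0$, and takes negative values arbitrarily close to $0$.

Let $g_0$ be a continuous function with this property, and let $z\in\Delta$ satisfy $z_1z_2=0$. Choose $\rho'<\rho$ such that $|g_0|<|z|/2$ on $M_\rho$ and $g_0>0$ on $\{\rho'\le|x|\le\rho\}$. Let $h$ be smooth, equal to $0$ on $M_{\rho'}$ and to $1$ outside $M_\rho$. Then $h\in\HH$. Let $g$ be close to $g_0$, and let $u\in\R$ be small.

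For $t$ near the nonzero coordinate of $z$, we have $\{g+uh\le t+u\}=\{g\le t\}$. For $t$ near $0$, the set $\{g+uh\le t+u\}$ is the disjoint union of two compact sets: the set $\{g\le t\}\setminus M_\rho$, and a nonempty subset of $M_{\rho'}$. If $z_2=0$, the inner set receives no homology from levels near $z_1$. If $z_1=0$, its homology maps to levels near $z_2$ through the contractible set $M_\rho$, so its image does not depend on $u$. In both cases
\[
\beta_k^{r+u,s+u}(g+uh)=\beta_k^{r,s}(g)\qquad\text{for $(r,s)$ near $z$.}
\]
Thus, near $z$, adding $uh$ translates the diagram by $(u,u)$. On each line parallel to $h$, only countably many functions near $g_0$ have a point of their diagram near $z$ and on the axes. Projecting $X$ on $\R h$ shows that these functions form a set of probability zero. A countable cover, as in Section \ref{sec:exist}, concludes. \qed

\section{Proof of Proposition \ref{prop:lln}}

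An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$, uniformly in the parameters $x$ and $a$. We write $Y\prec Y'$ if, for every $\eta>0$, $|Y|\le n^\eta Y'$ w.o.p. Comparing $g$ with a translate on which $G$ vanishes shows that
\begin{equation}\label{eq:Gbound}
G(g)\le C(1+[g]_\alpha)^C\,\one\{|g(0)|\le C(1+[g]_\alpha)\}.
\end{equation}

\subsection*{Step 1: separation of scales}
We may assume $\gamma<1/2$. Fix $\theta\in(0,1)$ with $2\theta d<d-H$ and $\theta H<(1-\theta)\gamma$. Let $\rho=n^{\theta-1}$. Take a smooth radial function $\phi$ supported in the ball of radius $1/2$, normalized so that $\int_0^\infty|\hat\phi(t\omega)|^2t^{d+2H-1}\dd t=S_H(\omega)$. Define $\mu(\omega)\in[0,1]$ by
\[
\mu(\omega)S_H(\omega)=\int_0^\rho|\hat\phi(t\omega)|^2t^{d+2H-1}\dd t.
\]
Then $\mu\le C|\rho\omega|^{d+2H}$, and $1-\mu\le C_j(1+|\rho\omega|)^{-j}$ for every $j$.

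Filter one white noise by $\sqrt{\mu S_H}$ and by $\sqrt{\mu S}$, to obtain stationary fields $V$ and $V+Z$. Let $U$ be independent of them, and be the sum of $f_1$ and of an independent stationary field with spectral density $(1-\mu)S$. We may realize $f$ as $U+V+Z$.

The covariance of $V$ is a multiple of $\int_0^\rho(\phi*\phi)(x/t)t^{2H-1}\dd t$. It vanishes for $|x|\ge\rho$, and $\sigma^2\defeq\Var V(0)=c\rho^{2H}$. The bounds on $\mu$ give
\[
\Var Z(0)=\int\mu\,(\sqrt S-\sqrt{S_H})^2\le C\rho^{2H+2\gamma},\qquad\int|\omega|^{2j}(1-\mu)S\le C\rho^{2H-2j}\quad(j=1,2).
\]
The increments of $f_2$, $V$ and $Z$ have variance at most $C|x-y|^{2H}$. Dudley's bound and Gaussian concentration then yield
\begin{equation}\label{eq:sizes}
\|V\|\prec\rho^H,\qquad\|Z\|\prec\rho^{H+\gamma},\qquad\Lip(U)\prec\rho^{H-1},\qquad[n^Hf(x+\cdot/n)]_\alpha\prec1.
\end{equation}

For $y\in[0,1]^d$, let $\varrho(y)$ be the correlation of $V(0)$ and $V(y/n)$, so that $0\le1-\varrho\le Cn^{-2\theta H}$. Set
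\[
Y_x(y)=n^H\big(V(x+y/n)-\varrho(y)V(x)\big),\qquad t_x=n^H(U(x)+V(x)-a).
\]
The field $Y_x$ is independent of $V(x)$ and vanishes at $0$, and its law does not depend on $x$. Its increments have variance at most $|y-y'|^{2H}$. So its H\"older norms of exponent less than $H$ have bounded moments. Its covariance converges to that of $X$, because $\mu(n\omega)\to1$ for $\omega\ne0$. Hence $Y_x\to X$ in law in $C^\alpha$. By \eqref{eq:Gbound},
\[
g_n(t)\defeq E[G(t+Y_0)]\le C(1+|t|)^{-3},\qquad\overline G_n\defeq\int g_n\longrightarrow\overline G<\infty.
\]
Moreover, by \eqref{eq:sizes} and the choice of $\theta$,
\[
\big\|n^H(f(x+\cdot/n)-a)-t_x-Y_x\big\|\prec n^{-\theta(1-H)}+n^H\rho^{H+\gamma}+n^{-\theta H}\le Cn^{-c}.
\]
Admissibility and \eqref{eq:Gbound} therefore give
\begin{equation}\label{eq:replace}
G\big(n^H(f(x+\cdot/n)-a)\big)-G(t_x+Y_x)\prec n^{-c}(1+t_x^2)^{-1}.
\end{equation}

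\subsection*{Step 2: concentration given $U$}
Let $\varphi_\sigma$ be the density of $V(0)$. Set
\[
\Lambda(a)=n^{-d}\sum_{x\in\Gamma_n}\varphi_\sigma(a-U(x)),\qquad\lambda=1+\|\Lambda\|.
\]
For every measurable $\Psi\ge0$,
\begin{equation}\label{eq:cond}
E\Big[n^{H-d}\sum_x\Psi(t_x,Y_x)\Bigm|U\Big]=\int E[\Psi(t,Y_0)]\,\Lambda(a+n^{-H}t)\dd t.
\end{equation}
Take for $\Psi(t,Y)$ either $G(t+Y)$ or $(1+t^2)^{-1}$. Applying \eqref{eq:cond} to $\Psi^p$ gives $\sum_xE[\Psi(t_x,Y_x)^p\mid U]\le C_pn^{d-H}\lambda$ for every $p\ge1$.

Since $V$ has range $\rho$, the set $\Gamma_n$ splits into at most $Cn^{\theta d}$ classes in each of which the pairs $(t_x,Y_x)$ are independent given $U$. By Rosenthal's inequality, the centered sum over one class has conditional $L^p$ norm at most $C_p(n^{d-H}\lambda)^{1/2}$. So the normalized sum in \eqref{eq:cond} differs from its conditional mean by a term $\prec n^{\theta d-(d-H)/2}\lambda=n^{-c}\lambda$. In particular, $n^{H-d}\sum_x(1+t_x^2)^{-1}\prec\lambda$. With \eqref{eq:replace}, we obtain
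\[
T_n^G(a)-\int g_n(t)\Lambda(a+n^{-H}t)\dd t\prec n^{-c}\lambda.
\]
For large $n$ we have $|\varphi_\sigma'|\le\sigma^{-1}(\log n)\varphi_\sigma+1$, so $n^{-H}\Lip(\Lambda)\le Cn^{-\theta H}\lambda\log n$. We may thus replace the integral by $\overline G_n\Lambda(a)$.

W.o.p., the function $T_n^G$ is $\nu$-H\"older with constant $n^C$, and for $|a|\ge n$ we have $T_n^G(a)=0$ and $\Lambda(a)\le1/n$. A union bound over a grid of levels of polynomial size gives
\begin{equation}\label{eq:uniform}
\|T_n^G-\overline G_n\Lambda\|\prec n^{-c}\lambda.
\end{equation}

\subsection*{Step 3: the local time}
Let $\vartheta$ be a Lipschitz probability density on $\R$ with compact support, and let
\[
A_n(a)=n^H\int_M\vartheta\big(n^H(f(x)-a)\big)\dd x.
\]
Both $A_n$ and $A_{2n}$ have the form $T_n^G$, with $G(g)=\int\vartheta(g)$ and $G(g)=\int2^H\vartheta(2^Hg)$ respectively. In both cases $\overline G_n=1$. By \eqref{eq:uniform}, w.o.p.\ we have $\lambda\le2(1+\|A_n\|)$. Hence, for every admissible $G$, w.o.p.
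\begin{equation}\label{eq:final}
\|A_{2n}-A_n\|+\|T_n^G-\overline G_nA_n\|\le n^{-c}(1+\|A_n\|).
\end{equation}
This event involves only $f$, and not the decomposition, which depends on $n$. By the Borel--Cantelli lemma, it almost surely holds for all large $n$.

Along powers of $2$, inequality \eqref{eq:final} shows that $A_n$ is bounded, and then that it is uniformly Cauchy. Its limit $L$ is continuous and compactly supported. It is a local time, since $A_n$ is a mollification of the image of the Lebesgue measure under $f$. Consequently $\|A_n\|\le\|L\|$ and $\|A_n-L\|\to0$ along all integers. With \eqref{eq:final}, this proves almost sure convergence.

Let $n_0$ be the first power of $2$ from which \eqref{eq:final} always holds. It has moments of all orders, and $\|L\|\le C(1+\|A_{n_0}\|)\le Cn_0^H$. Thus $\|L\|$ has moments of all orders. On the event \eqref{eq:final}, convergence in $L^1$ follows by domination. The complementary event contributes $o(1)$ by the Cauchy--Schwarz inequality, since $E\|T_n^G\|^2\le Cn^{2H}$ by \eqref{eq:Gbound}. \qed

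\section{Proof of Lemma \ref{lem:glue}}

If $\mathbb A\to\mathbb B\to\mathbb C$ is an exact sequence of persistence modules and $t<t'<t''$, their ranks satisfy
\begin{equation}\label{eq:exact}
\beta^{t,t''}(\mathbb B)\le\beta^{t,t'}(\mathbb C)+\beta^{t',t''}(\mathbb A).
\end{equation}
Indeed, the kernel of $\mathbb B_t\to\mathbb C_{t'}$ has codimension at most $\beta^{t,t'}(\mathbb C)$, and its image in $\mathbb B_{t'}$ comes from $\mathbb A_{t'}$.

Let $\delta=\eta/(d+2)$ and $e=\delta/4$. Choose a piecewise linear function $\tilde g$ with $\|\tilde g-g\|\le e$. For a union of lattice faces $K$, let $K^t=K\cap\{\tilde g\le t\}$, and write $\beta_i^{t,t'}(K)$ for $\beta_i^{t,t'}(\tilde g|_K)$. Inclusions of sublevel sets give $\beta_i^{t,t'}(g|_K)\le\beta_i^{t+e,t'-e}(K)$ when $t'-t>2e$, and likewise with $g$ and $\tilde g$ exchanged.

Suppose that $K$ is a proper face of an active cube $Q$, or the boundary of $Q$ or of one of its faces. Applying \eqref{eq:count} in dimension at most $d-1$ gives
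\begin{equation}\label{eq:faces}
\beta_i^{t,t'}(K)\le C\eta^{-q'}(1+[g|_Q]_{\alpha'})^{q'}\qquad\text{whenever }t'-t\ge\delta.
\end{equation}

Let $K_{-1}$ be the union of the cubes on which $g<r-1$, and let $K'$ be the union of all other cubes. The set $K_{-1}\cap K'$ consists of faces of active cubes, and $K_{-1}\cup K'$ is contractible. The Mayer--Vietoris sequence gives $\dim\Ho_k(K_{-1})\le C\mathcal R$.

For $0\le j\le d$, let $K_j$ be the union of $K_{j-1}$ and of the $j$-dimensional faces $F$ of active cubes that are not contained in $K_{-1}$. For $t\in[r-e,s+e]$ we have $K_{-1}^t=K_{-1}$ and $K_d^t=\{\tilde g\le t\}$. The polyhedron $K_j^t$ is obtained from $K_{j-1}^t$ by gluing each $F^t$ along $(\partial F)^t$. So there is an exact sequence, natural in $t$,
\[
\bigoplus_F\Ho_k((\partial F)^t)\to\Ho_k(K_{j-1}^t)\oplus\bigoplus_F\Ho_k(F^t)\to\Ho_k(K_j^t)\to\bigoplus_F\Ho_{k-1}((\partial F)^t).
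\]

Apply \eqref{eq:exact} to the last three terms. With \eqref{eq:faces}, this gives
\[
\beta_k^{t,t'}(K_j)\le\beta_k^{t+\delta,t'}(K_{j-1})+\sum_F\beta_k^{t+\delta,t'}(F)+C\mathcal R\qquad(t'-t\ge2\delta).
\]
For $j<d$, the sum is itself at most $C\mathcal R$. Iterate from $j=d$ down to $j=0$, starting with $(t,t')=(r+e,s-e)$. This is allowed because $s-r-2e\ge(d+2)\delta$. We obtain
\[
\beta_k^{r,s}(g)\le\beta_k^{r+e,s-e}(K_d)\le\sum_Q\beta_k^{r+e+\delta,s-e}(Q)+C\mathcal R\le\sum_Q\beta_k^{r+\eta,s-\eta}(g|_Q)+C\mathcal R.
\]
For the lower bound, apply \eqref{eq:exact} to the first three terms with $j=d$:
\[
\sum_Q\beta_k^{r-\eta,s+\eta}(g|_Q)\le\sum_Q\beta_k^{r-e,s+e+\delta}(Q)\le\beta_k^{r-e,s+e}(K_d)+C\mathcal R\le\beta_k^{r,s}(g)+C\mathcal R.
\]
This proves the lemma. \qed

\end{document}
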